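\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\gibbs}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the Thouless-Anderson-Palmer equations for generic $p$-spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Auffinger and Jagannath that the Thouless-Anderson-Palmer (TAP) equations hold in each pure state of a generic mixed $p$-spin glass whose Parisi measure has an atom at the top of its support. An exact identity expresses the error in the TAP equation, on any set of configurations, through an integral over two replicas. Squaring and summing over the states leaves a Gaussian integral over four replicas whose leading term is zero. The argument gives a bound at finite $N$ for every mixture.
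\end{abstract}

\section{Introduction}

Thouless, Anderson, and Palmer \cite{TAP} proposed that the magnetizations $m_i$ of the Sherrington-Kirkpatrick (SK) model, at inverse temperature $\beta$ and external field $h$, solve
\begin{equation}\label{eq:informal}
m_i\approx\tanh\Big(h+\frac{\beta}{\sqrt N}\sum_{j\ne i}g_{ij}m_j-\beta^2(1-q)m_i\Big).
\end{equation}
Here $g_{ij}=g_{ji}$ are the standard Gaussian couplings and $q$ is the overlap of two typical configurations in the same state.

At high temperature there is a single state, and the $m_i$ are Gibbs averages. In this regime \eqref{eq:informal} was proved by Talagrand \cite{TalBook} with the cavity method, by Chatterjee \cite{Chat} with Stein's method, and by Adhikari, Brennecke, von Soosten, and Yau \cite{ABSY} with stochastic calculus. Bolthausen \cite{Bolt} constructed solutions by iteration. At low temperature the averages must be taken within a pure state. Auffinger and Jagannath \cite{AJ} proved the equations in this sense for generic mixed $p$-spin models, in a form that goes back to M\'ezard and Virasoro \cite{MV}; see \cite{AJ2} for a multiscale version at infinite particle number. Later, Chen and Tang \cite{CT} proved a different form, in which the local field is evaluated at the magnetization. Their states are balls around a sampled configuration, as in Chen and Panchenko \cite{CP}, and they need no atom in the Parisi measure. Both \cite{AJ} and \cite{CT} compare the states of the system with those of a smaller system, and prove a Gaussian limit theorem for the cavity field within the latter.

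The purpose of this paper is to prove the theorem of \cite{AJ} without either of these steps. Let $\Sigma_N=\{-1,1\}^N$ and
\[
H_N(\sigma)=\sum_{p\ge2}\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^N g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\]
with i.i.d.\ standard Gaussian $g_{i_1\dots i_p}$. Its covariance is $N\xi(R_{12})$, where $R_{12}=\frac1N\sum_i\sigma^1_i\sigma^2_i$ and $\xi(t)=\sum_p\beta_p^2t^p$. As usual, $\xi$ is assumed finite at some $t>1$. The Gibbs measure $\mu_N$ is proportional to $\exp(H_N(\sigma)+h\sum_i\sigma_i)$. The local field on the first spin is
\[
y_N(\sigma)=\sum_{p\ge2}\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_2,\dots,i_p=2}^N\big(g_{1i_2\dots i_p}+g_{i_21\dots i_p}+\dots+g_{i_2\dots i_p1}\big)\sigma_{i_2}\cdots\sigma_{i_p}.
\]
For $C\subset\Sigma_N$, write $\gibbs{\cdot}_C$ for the average under $\mu_N(\cdot\,|\,C)$. As in \cite{AJ}, this measure is taken to be $\delta_{(1,\dots,1)}$ if $C$ is empty. For $q\in[0,1]$, the error in the TAP equation on $C$ is
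\[
T_q(C)=\gibbs{\sigma_1}_C-\tanh\Big[\gibbs{y_N}_C+h-\big(\xi'(1)-\xi'(q)\big)\gibbs{\sigma_1}_C\Big].
\]

The model is \emph{generic} if the constants and the monomials $t^p$ with $\beta_p\neq0$ span a dense subspace of $C([-1,1])$. In this case the law of $R_{12}$ under $\E\mu_N^{\otimes2}$ converges to the Parisi measure $\zeta$. Let $q_*=\max\operatorname{supp}\zeta$. When $\zeta(\{q_*\})>0$, the Gibbs measure splits into disjoint random clusters $C_{\alpha,N}$, $\alpha\in\N$, labeled by decreasing mass, on each of which the overlap is close to $q_*$ \cite{Tal,Jag}. These are the pure states. The two properties of them that we use are stated in Appendix~\ref{app:clusters}.

\begin{thm}[{\cite[Theorem 1.1]{AJ}}]\label{thm:TAP}
Let the model be generic with $\zeta(\{q_*\})>0$. Then, as $N\to\infty$,
\[
\big(T_{q_*}(C_{\alpha,N})\big)_\alpha\to0
\]
in distribution. Here $\alpha$ ranges over the pure states: $\alpha\in\N$ if $\zeta(\{q_*\})<1$, and $\alpha=1$ if $\zeta(\{q_*\})=1$.
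\end{thm}

We deduce this from an inequality at fixed $N$. Let $\hat R_{12}=\frac1N\sum_{i\ge2}\sigma_i^1\sigma_i^2$. Given disjoint sets $C_\alpha\subset\Sigma_N$, $q\in[0,1]$, and $\eps>0$, define two sets of pairs of configurations and the mass on which they disagree:
\begin{equation}\label{eq:SO}
\cS=\bigcup_\alpha C_\alpha\times C_\alpha,\qquad
\cO=\big\{|\hat R_{12}-q|\le\eps\big\},\qquad
\delta=\E\mu_N^{\otimes2}(\cS\triangle\cO).
\end{equation}

\begin{thm}\label{thm:bound}
For every model, generic or not, there is a constant $K=K(\xi,h)$ such that for all $N\ge2$, $q\in[0,1]$, $\eps>0$, and all disjoint random sets $C_\alpha\subset\Sigma_N$,
\[
\E\sum_\alpha\mu_N(C_\alpha)^4\,T_q(C_\alpha)^2\le K\Big(\delta^{1/4}+\eps+\frac1N\Big).
\]
\end{thm}

\begin{rem}
The range of $\alpha$ in Theorem~\ref{thm:TAP} makes explicit a restriction that is tacit in \cite{AJ}. If $\zeta=\delta_{q_*}$, there is only one state and the other clusters may be empty. The error $T_{q_*}(\emptyset)$ does not tend to zero, so these labels must be left out.
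\end{rem}

\begin{rem}
The sets in Theorem~\ref{thm:bound} may depend in any way on the disorder and on additional randomness. The first site plays no special role, and Theorem~\ref{thm:TAP} holds at any other site with the same proof.
\end{rem}

\subsection{Outline of the proof of Theorem \ref{thm:TAP}}

Let $\nu$ be the Gibbs measure with the field on the first spin switched off. It is independent of that field. The clusters and their labels are not, and this is the difficulty of the problem. In \cite{AJ} it is overcome by building a second family of clusters for the system with one spin removed, showing that the two families agree up to a random permutation, and proving that the permutation is tight.

We never isolate a single cluster. In Section~\ref{sec:identity}, the fundamental theorem of calculus bounds the TAP error on an arbitrary set $C$ in terms of integrals $\int_{C^2}U_t\,d\nu^{\otimes2}$, for an explicit function $U_t$ and $|t|\le1$. In Section~\ref{sec:sum} we square and sum:
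\[
\sum_\alpha\Big(\int_{C_\alpha^2}U_t\,d\nu^{\otimes2}\Big)^2
=\int_{\bigcup_\alpha C_\alpha^4}U_t(\sigma^1,\sigma^2)\,U_t(\sigma^3,\sigma^4)\,d\nu^{\otimes4}.
\]
On the right, the clusters enter only through the event that four replicas lie in the same one. Up to a small error, this is the event that all their overlaps are close to $q$, which does not depend on the disorder. We can therefore integrate out the field, and the leading term vanishes. This proves Theorem~\ref{thm:bound}. In Section~\ref{sec:TAP} we check that $\delta$ is small for the pure states.

Several ingredients are borrowed. Switching off a spin and computing second moments with replicas are standard in the cavity method \cite{TalBook}. The cancellation in Lemma~\ref{lem:zero} is Stein's identity for exponentials, and the use of Stein's identity for the TAP equations is due to Chatterjee \cite{Chat}. A Cauchy-Schwarz comparison of the Gibbs and cavity measures appears in \cite[Section 3]{AJ}. Replacing membership in a common cluster by a condition on the overlap is used there and in \cite{Jag} to identify the law of the weights. To our knowledge, Lemma~\ref{lem:identity} and the summation over clusters are new in this context.

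\section{The TAP error on an arbitrary set}\label{sec:identity}

In this section and the next, $N\ge2$ and $q\in[0,1]$ are fixed and we drop the subscript $N$. Set $\Delta=\xi'(1)-\xi'(q)\ge0$.

Sorting the couplings according to whether the index $1$ occurs an even or an odd number of times gives
\begin{equation}\label{eq:split}
H(\sigma)+h\sum_i\sigma_i=H'(\sigma)+\sigma_1X(\sigma),\qquad X=h+y+r,
\end{equation}
where none of $H'$, $y$, $r$ depends on $\sigma_1$. The field $y$ contains the couplings in which the index $1$ occurs once, and $r$ contains those in which it occurs $3,5,\dots$ times. Let $\nu$ be the probability measure on $\Sigma_N$ proportional to $e^{H'}$. Then $\nu$ is independent of $(y,r)$, and under $\nu$ the spin $\sigma_1$ is a uniform sign independent of the other spins. Moreover,
\begin{equation}\label{eq:density}
d\mu=\frac{e^{\sigma_1X}}{Z}\,d\nu,\qquad Z=\int e^{\pm\sigma_1X}d\nu=\int\cosh X\,d\nu\ge1.
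\end{equation}

For $t\in[-1,1]$, $s,s'\in\{-1,1\}$, and $x,x'\in\R$, define
\[
u_t(s,x;s',x')=\Big[s+(1+ts)\big((x-\Delta t)-(x'-\Delta s')\big)\Big]e^{tx+s'x'},
\]
and let $U_t(\sigma^1,\sigma^2)=u_t\big(\sigma^1_1,X(\sigma^1);\sigma^2_1,X(\sigma^2)\big)$. The following lemma holds for every realization of the disorder.

\begin{lem}\label{lem:identity}
Let $C\subset\Sigma_N$ be non-empty, and put $w=\mu(C)$, $m=\gibbs{\sigma_1}_C$, and $a=\gibbs{X}_C-\Delta m$. Then
\begin{equation}\label{eq:identity}
(Zw)^2(m-\tanh a)=\int_{-1}^1\frac{e^{-at+\Delta(1-t^2)/2}}{2\cosh a}\Big(\int_{C^2}U_t\,d\nu^{\otimes2}\Big)dt.
\end{equation}
In particular,
\begin{equation}\label{eq:square}
w^4(m-\tanh a)^2\le2e^{\Delta}\int_{-1}^1\Big(\int_{C^2}U_t\,d\nu^{\otimes2}\Big)^2dt.
\end{equation}
\end{lem}

\begin{proof}
Consider
\[
\phi(t)=e^{-at-\Delta t^2/2}\int_C(1+t\sigma_1)e^{tX}d\nu.
\]
At $t=\pm1$ the integrand vanishes unless $\sigma_1=t$, so $e^{tX}$ may be replaced by $e^{\sigma_1X}$. By \eqref{eq:density}, $\phi(\pm1)=Zw(1\pm m)e^{\mp a-\Delta/2}$, and hence
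\begin{equation}\label{eq:ends}
\phi(1)-\phi(-1)=2Zw\,e^{-\Delta/2}(m-\tanh a)\cosh a.
\end{equation}
On the other hand,
\[
\phi'(t)=e^{-at-\Delta t^2/2}\int_C\big[\sigma_1+(1+t\sigma_1)(X-\Delta t-a)\big]e^{tX}d\nu.
\]
Multiply by $Zw$, and use a second replica to write
\[
Zw=\int_Ce^{\sigma_1X}d\nu,\qquad Zwa=\int_C(X-\Delta\sigma_1)e^{\sigma_1X}d\nu.
\]
The result is $Zw\,\phi'(t)=e^{-at-\Delta t^2/2}\int_{C^2}U_t\,d\nu^{\otimes2}$. Integrating over $[-1,1]$ and comparing with \eqref{eq:ends} gives \eqref{eq:identity}. Since $Z\ge1$ and $e^{-at}\le2\cosh a$, \eqref{eq:square} follows by the Cauchy-Schwarz inequality.
\end{proof}

The function $u_t$ is centered when the two fields are independent Gaussians of variance $\Delta$, whatever their common mean.

\begin{lem}\label{lem:zero}
Let $b\in\R$. If $s,s'$ are uniform signs, $x,x'\sim\mathcal N(b,\Delta)$, and all four are independent, then $\E u_t(s,x;s',x')=0$.
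\end{lem}

\begin{proof}
Averaging over $s$ leaves $\big[(x-\Delta t)-(x'-\Delta s')\big]e^{tx+s'x'}$. For every $\lambda\in\R$ we have $\E(x-\Delta\lambda)e^{\lambda x}=b\,\E e^{\lambda x}$, and likewise for $x'$. Given $s'$, the two terms therefore have the same expectation, $b\,\E e^{tx}\,\E e^{s'x'}$.
\end{proof}

\section{Summing over the clusters}\label{sec:sum}

We now prove Theorem~\ref{thm:bound}. Below, $K$ denotes constants that depend only on $\xi$ and $h$. Let $\cS_4$ and $\cO_4$ be the sets of $(\sigma^1,\dots,\sigma^4)$ all six of whose pairs lie in $\cS$ and in $\cO$, respectively. Since the $C_\alpha$ are disjoint, $\cS_4$ is the disjoint union of the $C_\alpha^4$. Set
\[
V_t=U_t(\sigma^1,\sigma^2)\,U_t(\sigma^3,\sigma^4).
\]
By Lemma~\ref{lem:cov}, each $X(\sigma)$ is Gaussian with mean $h$ and variance at most $\xi'(1)$, and each $r(\sigma)$ is centered Gaussian with variance at most $K/N$. As $\nu$ is independent of these variables, we may take their expectations first. With the Jensen and H\"older inequalities this gives, for $|t|\le1$,
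\begin{equation}\label{eq:moments}
\E Z^4\le K,\qquad\E\int V_t^2\,d\nu^{\otimes4}\le K,\qquad\E\int r^2\cosh X\,d\nu\le\frac KN.
\end{equation}

We need two estimates, which are proved at the end of the section.

\begin{lem}\label{lem:replace}
For $|t|\le1$, $\displaystyle\ \E\int_{\cS_4\triangle\cO_4}|V_t|\,d\nu^{\otimes4}\le K\delta^{1/4}$.
\end{lem}

\begin{lem}\label{lem:gauss}
For $|t|\le1$, $\displaystyle\ \Big|\E\int_{\cO_4}V_t\,d\nu^{\otimes4}\Big|\le K\Big(\eps+\frac1N\Big)$.
\end{lem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bound}}]
Empty sets contribute nothing. For the others, let $w_\alpha,m_\alpha,a_\alpha$ be as in Lemma~\ref{lem:identity}. Summing \eqref{eq:square} over $\alpha$ and applying the two lemmas,
\[
\E\sum_\alpha w_\alpha^4(m_\alpha-\tanh a_\alpha)^2
\le2e^\Delta\int_{-1}^1\Big(\E\int_{\cS_4}V_t\,d\nu^{\otimes4}\Big)dt
\le K\Big(\delta^{1/4}+\eps+\frac1N\Big).
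\]
By \eqref{eq:split}, $T_q(C_\alpha)=m_\alpha-\tanh(a_\alpha-\gibbs{r}_{C_\alpha})$, which differs from $m_\alpha-\tanh a_\alpha$ by at most $|\gibbs{r}_{C_\alpha}|$. Finally, by \eqref{eq:density} and \eqref{eq:moments},
\[
\E\sum_\alpha w_\alpha^4\gibbs{r}_{C_\alpha}^2\le\E\int r^2d\mu\le\E\int r^2\cosh X\,d\nu\le\frac KN.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:replace}}]
By \eqref{eq:density}, $\int\frac{d\nu}{d\mu}\,d\nu=Z^2$. The Cauchy-Schwarz inequality then gives $\nu^{\otimes2}(A)\le Z^2\mu^{\otimes2}(A)^{1/2}$ for every $A\subset\Sigma_N^2$. A quadruple in $\cS_4\triangle\cO_4$ has one of its six pairs in $\cS\triangle\cO$, so
\[
\E\nu^{\otimes4}(\cS_4\triangle\cO_4)\le6\,\E\nu^{\otimes2}(\cS\triangle\cO)\le6\,(\E Z^4)^{1/2}\delta^{1/2}.
\]
The lemma follows from \eqref{eq:moments} and one more application of Cauchy-Schwarz.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:gauss}}]
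For a $4\times4$ covariance matrix $\Gamma$, let
\[
\Phi_t(\Gamma)=\E\big[u_t(s_1,x_1;s_2,x_2)\,u_t(s_3,x_3;s_4,x_4)\big],
\]
where $x$ is Gaussian with mean $(h,h,h,h)$ and covariance $\Gamma$, and the $s_\ell$ are independent uniform signs, independent of $x$. The set $\cO_4$ is deterministic and does not involve the spins $\sigma_1^\ell$. Integrating first over $X$ and these four spins, we obtain
\[
\E\int_{\cO_4}V_t\,d\nu^{\otimes4}=\E\int_{\cO_4}\Phi_t(\Gamma_\sigma)\,d\nu^{\otimes4},
\]
where $\Gamma_\sigma$ is the covariance matrix of $(X(\sigma^\ell))_{\ell\le4}$.

Let $\Gamma_*$ have $\xi'(1)$ on the diagonal and $\xi'(q)$ elsewhere. For this covariance we may write $x_\ell=b+\sqrt\Delta\,z_\ell$, with $b\sim\mathcal N(h,\xi'(q))$ and independent standard Gaussians $z_\ell$. Given $b$, the two factors in $\Phi_t$ are independent, and they are centered by Lemma~\ref{lem:zero}. Thus
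\[
\Phi_t(\Gamma_*)=0.
\]

By Lemma~\ref{lem:cov}, on $\cO_4$ every entry of $\Gamma_\sigma-\Gamma_*$ is at most $\xi''(1)(\eps+2/N)$ in absolute value, and the entries of both matrices are bounded by $\xi'(1)$. It remains to note that $\Phi_t$ is Lipschitz on bounded sets, uniformly in $t$ and $q$. Indeed, given the signs, the integrand is $P(x)e^{\lambda\cdot x}$, where $\lambda\in[-1,1]^4$ and $P$ is a quadratic polynomial with coefficients bounded by $K$. Its expectation is $P(\partial_\lambda)\exp\big(h\sum_\ell\lambda_\ell+\frac12\lambda\cdot\Gamma\lambda\big)$, a smooth function of $(\lambda,\Gamma)$. Hence $|\Phi_t(\Gamma_\sigma)|\le K(\eps+1/N)$ on $\cO_4$.
\end{proof}

\section{TAP equation within a pure state}\label{sec:TAP}

We return to the setting of Theorem~\ref{thm:TAP}. Let $w_{\alpha,N}=\mu_N(C_{\alpha,N})$, and let $\cS$, $\cO$, and $\delta=\delta_N(\eps)$ be given by \eqref{eq:SO} for the clusters $C_{\alpha,N}$ and $q=q_*$.

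\begin{lem}\label{lem:delta}
We have $\lim_{\eps\downarrow0}\limsup_{N\to\infty}\delta_N(\eps)=0$.
\end{lem}

\begin{proof}
Write $Q_N(A)=\E\mu_N^{\otimes2}(A)$. The weights are decreasing, so $\sum_{\alpha>M}w_{\alpha,N}^2\le1/M$ for every $M$. Up to an error $1/M$, only the first $M$ clusters therefore contribute to $Q_N(\cS)$. Since $|R_{12}-\hat R_{12}|\le1/N$, items 1 and 2 of Theorem~\ref{thm:clusters} give, respectively,
\[
Q_N(\cS\setminus\cO)\to0
\qquad\text{and}\qquad
Q_N(\cS)=\E\sum_\alpha w_{\alpha,N}^2\to\E\sum_\alpha v_\alpha^2=\zeta(\{q_*\}).
\]
For large $N$ we have $\cO\subset\{R_{12}\ge q_*-2\eps\}$, so $\limsup_NQ_N(\cO)\le\zeta([q_*-2\eps,q_*])$ by the Portmanteau theorem. As
\[
\delta_N(\eps)=Q_N(\cO)-Q_N(\cS)+2Q_N(\cS\setminus\cO),
\]
we conclude that $\limsup_N\delta_N(\eps)\le\zeta([q_*-2\eps,q_*))$. This tends to $0$ with $\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:TAP}}]
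Let $N\to\infty$ and then $\eps\downarrow0$ in Theorem~\ref{thm:bound}. By Lemma~\ref{lem:delta},
\[
\E\sum_\alpha w_{\alpha,N}^4\,T_{q_*}(C_{\alpha,N})^2\to0.
\]
Fix $\alpha$ in the stated range. For $c,\eta>0$, Markov's inequality gives
\[
\limsup_{N\to\infty}\prob\big(|T_{q_*}(C_{\alpha,N})|>\eta\big)\le\limsup_{N\to\infty}\prob(w_{\alpha,N}\le c)\le\prob(v_\alpha\le c).
\]
Since $v_\alpha>0$ almost surely, the right side vanishes as $c\downarrow0$. Each coordinate thus tends to $0$ in probability, which is equivalent to convergence of the sequence to $0$ in distribution in the product topology.
\end{proof}

\appendix
\section{Appendix}

\subsection{The pure states}\label{app:clusters}

For a generic model, the law of $R_{12}$ under $\E\mu_N^{\otimes2}$ converges weakly to the Parisi measure $\zeta$, a probability measure on $[0,1]$; see \cite[Section 3.7]{Pan} and \cite{AC}. The clusters in Theorem~\ref{thm:TAP} are those of Jagannath \cite[Section 9]{Jag}, whose construction rests on Panchenko's ultrametricity theorem \cite{PanU}. An earlier construction is due to Talagrand \cite{Tal}. Of the five properties by which the clusters are specified in \cite[Appendix A.1]{AJ}, we need only the last two.

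\begin{thm}[\cite{Jag}]\label{thm:clusters}
Let the model be generic with $\zeta(\{q_*\})>0$. There are disjoint random sets $C_{\alpha,N}\subset\Sigma_N$, $\alpha\in\N$, labeled by decreasing $\mu_N$-mass, with the following properties as $N\to\infty$.
\begin{enumerate}
\item For each $\alpha$, $\int_{C_{\alpha,N}^2}|R_{12}-q_*|\,d\mu_N^{\otimes2}\to0$ in probability.
\item The masses $(\mu_N(C_{\alpha,N}))_\alpha$ converge in distribution to the Poisson-Dirichlet weights $(v_\alpha)_\alpha$ with parameter $\theta=1-\zeta(\{q_*\})$.
\end{enumerate}
\end{thm}

The construction succeeds with probability tending to one, and we take the sets to be empty when it fails. Our proof applies to any family with these two properties. For $0<\theta<1$, all the $v_\alpha$ are almost surely positive and $\E\sum_\alpha v_\alpha^2=1-\theta$ \cite[Section 2.2]{Pan}. For $\theta=0$, the weights are $(1,0,0,\dots)$ and the same formula holds.

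\subsection{Covariance of the local field}

\begin{lem}\label{lem:cov}
In \eqref{eq:split}, $X$ is a Gaussian process with mean $h$. For all $\sigma^1,\sigma^2$, there is $u\in[-1,1]$ with $|u-\hat R_{12}|\le1/N$ such that
\[
\operatorname{Cov}\big(X(\sigma^1),X(\sigma^2)\big)=\xi'(u).
\]
Moreover, $\E r(\sigma)^2\le\xi''(1)/N$.
\end{lem}

\begin{proof}
We have $X(\sigma)-h=\frac12\big(H_N(\sigma^+)-H_N(\sigma^-)\big)$, where $\sigma^\pm$ is $\sigma$ with its first spin set to $\pm1$. The covariance is therefore
\[
\frac N2\Big[\xi\Big(\hat R_{12}+\frac1N\Big)-\xi\Big(\hat R_{12}-\frac1N\Big)\Big],
\]
and the mean value theorem gives the first claim. The variables $y_N(\sigma)$ and $r(\sigma)$ are independent, and
\[
\E y_N(\sigma)^2=\sum_pp\beta_p^2(1-1/N)^{p-1}=\xi'(1-1/N).
\]
Hence $\E r(\sigma)^2\le\xi'(1)-\xi'(1-1/N)\le\xi''(1)/N$.
\end{proof}

\end{document}
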